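\documentclass{article}
\usepackage{fullpage,lmodern}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\mcl}{\mathcal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\id}{id}
\renewcommand{\epsilon}{\varepsilon}

\title{Strict area law for fixed points of frustrated\\ rapidly mixing dissipative quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an area law for the mutual information, with no logarithmic correction, for fixed points of rapidly mixing finite-range Lindbladians in any dimension. The fixed point may be mixed, and the generator may be frustrated, irreversible and inhomogeneous. We assume a local algebraic condition on the jump operators, which holds in the presence of arbitrarily weak depolarizing noise and for every generator built from local channels. The bound applies to all boxes whose sides exceed a power of the logarithm of the volume under consideration.
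\end{abstract}

\section{Introduction}

A many-body state obeys an \emph{area law} if the correlations between a region and its surroundings are bounded by the size of their interface. Ground states of gapped chains have this property \cite{Hastings}. So do thermal states in every dimension, when correlations are measured by the mutual information \cite{WVHC}. The thermal case follows from the variational principle for the free energy. Steady states of open systems out of equilibrium have no comparable principle, and their correlations have to be controlled through the dynamics that produces them.

The usual dynamical hypothesis is \emph{rapid mixing}: the evolution reaches its fixed point $\rho$ in a time logarithmic in the volume. For reversible generators with a Log-Sobolev inequality, Kastoryano and Eisert \cite{KE} bounded $I(A:A^c)$ by a multiple of $\abs{\partial A}\log\log\norm{\rho^{-1}}$, where the second factor grows with the system. Brand\~ao, Cubitt, Lucia, Michalakis and P\'erez-Garc\'ia \cite{BCLMP} showed that rapid mixing gives
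\begin{equation}\label{eq:old}
I(A:A^c)\le C\abs{\partial A}\log\abs{A}
\end{equation}
if $\rho$ is pure, or if the generator is frustration free, meaning that each local term annihilates $\rho$. They asked whether the logarithm is necessary, and conjectured that the extra hypotheses are not.

Both hypotheses are restrictive, since competing dissipative terms typically give a mixed and frustrated steady state. Later work has treated gapped detailed-balance chains \cite{FGA}, and has shown that rapid mixing with frustration freeness implies decay of the conditional mutual information \cite{RSCA}. Frustration changes the picture. It allows rapidly mixing chains whose conditional mutual information decays only algebraically \cite{NZH}. With continuous variables, there is even a chain in which all modes relax at unit rate and adjacent intervals have logarithmically divergent mutual information \cite[Eq.~(7)]{Gopalakrishnan}.

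In this paper we remove the logarithm for a large class of frustrated systems with mixed fixed points. The class is defined by a \emph{bracket condition}: each term of the effective Hamiltonian must be a polynomial in nearby jump operators and their iterated commutators with the effective Hamiltonian. It contains every finite-range Lindbladian to which depolarizing noise of any fixed positive rate has been added. It also contains, with no added noise, every generator $\sum_x(\Phi_x-\id)$ made of local channels, and hence every finite-range classical interacting particle system. For rapidly mixing systems in this class we prove the following (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). The constants $C$ and $q$ do not depend on the lattice $\Lambda$.
\begin{enumerate}
\item If $A$ is a box with sides at least $(\log\abs\Lambda)^q$, a slab, or any subset of a chain, then
\[ I(A:A^c)\le C\abs{\partial A}. \]
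\item However large $\Lambda$ is, $I(A:B)\le C\abs{\partial A}$ whenever $A$ and $B$ are disjoint, both lie in a box of $N$ sites, and $A$ is a box with sides at least $(\log N)^q$.
\end{enumerate}
We use neither detailed balance nor translation invariance. Mixing is assumed only in trace norm, without a reference system.

The proof rearranges the evolution so that the terms near the cut act first, where their effect is then forgotten. We do this by running the local clocks at speeds that vary slowly over a length $R$. Changing clock speeds is an old idea in one-dimensional particle systems \cite{Mountford,RV}. For a frustrated generator it produces an error of order $1/R$ at each of about $R\abs{\partial A}$ sites, so a direct estimate gains nothing. The main step is to show that most of these errors disappear from the \emph{entire} final state. The bracket condition lets us simulate an error by conditioning on a few quantum jumps, and an entropy count shows that the final state can remember only a small fraction of all jumps. The gain is a power of $R$, which makes the errors summable over scales.

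Our theorem does not contain \eqref{eq:old} and does not settle the conjecture of \cite{BCLMP} in full. We need finite-range terms, also at the boundary of $\Lambda$, and we need the bracket condition. Moreover, in two or more dimensions we obtain no area law for $I(A:A^c)$ when $A$ is held fixed and $\Lambda$ tends to infinity.

Section~\ref{sec:setup} states the assumptions. Section~\ref{sec:loc} collects the locality estimates. Section~\ref{sec:record} shows that jumps are forgotten and deduces that the clocks can be changed at small cost. Section~\ref{sec:area} proves the area law.

\section{Setup and notation}\label{sec:setup}

Logarithms are natural. The letter $C$, and the constants implicit in $O(\cdot)$, depend only on the parameters $D,d,r_0,M,m,c_0,\delta,\gamma$ introduced below. For superoperators, $O(\cdot)$ refers to the diamond norm.

\subsection{Measures of correlations}

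We write $\omega_X$ for a marginal of a state $\omega$, $S$ for the von Neumann entropy, and $I(X:Y)_\omega=S(\omega_X)+S(\omega_Y)-S(\omega_{XY})$. Pinsker's inequality reads
\begin{equation}\label{eq:pinsker}
\norm{\omega_{XY}-\omega_X\otimes\omega_Y}_1\le\sqrt{2I(X:Y)_\omega}.
\end{equation}
By the Fannes and Alicki--Fannes inequalities \cite{Fannes,AF}, if $\norm{\omega_{XY}-\omega'_{XY}}_1\le\xi\le1$ then
\begin{equation}\label{eq:af}
\abs{I(X:Y)_\omega-I(X:Y)_{\omega'}}\le C\xi\log(2\dim\mcl H_X/\xi).
\end{equation}

\subsection{Many-body quantum systems}

Let $\Lambda$ be a finite box in $\mathbb Z^D$, with each direction open or periodic, and with a $d$-dimensional qudit at each site. Distances are in the $\ell^\infty$ metric, and $b_x(r)$ is the closed ball of radius $r$ about $x$. The evolution is $T_t=e^{t\mcl L}$, where $\mcl L=\sum_{x\in\Lambda}\mcl L_x$ and
\[
\mcl L_x(\omega)=G_x\omega+\omega G_x^*+\sum_jL_{x,j}\,\omega\,L_{x,j}^*,\qquad
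G_x=-iH_x-\frac12\sum_jL_{x,j}^*L_{x,j}.
\]
The Hermitian operator $H_x$ and the at most $M$ jump operators $L_{x,j}$ are supported in $b_x(r_0)$ and have norm at most $M$. We put $G=\sum_xG_x$, and $\mcl L_f=\sum_xf(x)\mcl L_x$ for $f:\Lambda\to[0,1]$. The \emph{erasure} $E_Z$ traces out $Z$ and replaces it with the maximally mixed state. The maximally mixed state of $\Lambda$ is $\pi$.

Throughout, $A$ is a nonempty proper subset of $\Lambda$, and
\[
\partial A=\{x\in A:\dist(x,A^c)=1\},\qquad \ell(x)=\dist(x,\partial A),\qquad \partial_rA=\{x\in\Lambda:\ell(x)\le r\}.
\]
Take a maximal set of points of $\partial A$ with mutual distances above $2r$. The balls of radius $r$ about them are disjoint, and those of radius $r'+2r$ cover $\partial_{r'}A$. Hence
\begin{equation}\label{eq:doubling}
\abs{\partial_{r'}A}\le C(r'/r)^D\abs{\partial_rA}\qquad(r'\ge r\ge1).
\end{equation}

We will use random partitions of $\Lambda$ into \emph{cells of scale $L$}. In each direction of length above $L$, place cuts cyclically with gaps between $L$ and $2L$, and shift them uniformly at random. In an open direction, cut also at the ends. The cells are boxes of at most $(2L)^D$ sites. A given ball of bounded radius meets more than one cell with probability at most $C/L$.

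\subsection{Rapid mixing}

\begin{definition}[Rapid mixing]\label{def:rm}
The generator $\mcl L$, with fixed point $\rho$, is rapidly mixing if for every box $X\subset\Lambda$, every state $\omega$ and every $t\ge0$,
\begin{equation}\label{eq:rm}
\norm{(T_t\omega)_X-\rho_X}_1\le c_0\abs X^\delta e^{-\gamma t}.
\end{equation}
\end{definition}

This is the local form of the condition. The definition in \cite{BCLMP} asks for the case $X=\Lambda$ for every member of a uniform family of generators. For uniform families with unique fixed points, the local form follows from it, with different constants \cite[Section~6.2]{CLMP}. Starting from \eqref{eq:rm} lets us work with a single generator.

\subsection{The bracket condition}

\begin{definition}[Bracket condition]\label{def:bracket}
We say that $\mcl L$ satisfies the bracket condition if each $G_x$ is a linear combination, with coefficients of modulus at most $M$, of products of at most $m$ operators
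\[ \ad_G^k(L_{y,j}),\qquad 0\le k\le m,\quad y\in b_x(m). \]
Here $\ad_G=[G,\cdot\,]$, and the empty product is the identity.
\end{definition}

For an irreducible semigroup, products of this kind with unrestricted $m$ span all operators, by \cite[Theorem~6]{FM} and Burnside's theorem. Definition~\ref{def:bracket} asks that the particular operators $G_x$ be reached locally. It holds in the following cases.
\begin{enumerate}
\item $\mcl L_x=\lambda_x(\Phi_x-\id)$ for arbitrary local channels $\Phi_x$. With the Kraus operators of $\lambda_x\Phi_x$ as jump operators, $G_x=-\lambda_x/2$.
\item Any finite-range Lindbladian, plus a fixed on-site noise whose jump operators generate the $d\times d$ matrices. Examples are depolarizing noise, and gain together with loss, at any positive rates.
\item Qubits with on-site decay and nonzero dephasing, a drive $\Omega\sum_x\sigma^1_x$ with $\Omega\ne0$, and any finite-range interaction diagonal in the $\sigma^3$ basis. Here $[G,\sigma^3_x]=-2\Omega\sigma^2_x$.
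\end{enumerate}

We now put the condition in the form in which it will be used. For a jump operator $L$ of $\mcl L_y$ and $k=0,1,2,3$, set $J_k=(L+i^k)/2$. Then $\sum_kJ_k\omega J_k^*=L\omega L^*+\omega$ and $\sum_kJ_k^*J_k=L^*L+1$, so replacing $L$ by the four operators $J_k$ leaves $\mcl L_y$ unchanged. We call the maps $\omega\mapsto J_k\omega J_k^*$ the \emph{elementary jumps} of $\mcl L_y$. Given an integer $n$, a radius $r_1$ and $\epsilon>0$, a \emph{word at $x$} is a map
\[ \mcl W=\mcl J_nT_\epsilon\cdots\mcl J_2T_\epsilon\mcl J_1T_\epsilon, \]
where each $\mcl J_i$ is the identity or an elementary jump of some $\mcl L_y$ with $y\in b_x(r_1)$.

\begin{lemma}\label{lem:words}
Assume the bracket condition. There are $n\ge1$, depending only on $m$, and a constant $r_1\ge3r_0$ with the following property. For all $x,y$ and $0<\epsilon\le1$,
\[ [\mcl L_x,\mcl L_y]\,T_{n\epsilon}=\sum_ac_a\mcl W_a+O(\epsilon), \]
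where the sum is over at most $C$ words at $x$ and $\abs{c_a}\le C\epsilon^{-n}$.
\end{lemma}

\begin{proof}
We may assume $\dist(x,y)\le2r_0$. Consider the unital algebra generated by the maps $\ad_{\mcl L}^k(\mcl J)$, with $\mcl J$ an elementary jump, and give such a generator weight $k+1$. This algebra is stable under $\ad_{\mcl L}$. It contains $\omega\mapsto L\omega$ and $\omega\mapsto\omega L^*$, because
\[ L\omega=\sum_ki^kJ_k\omega J_k^*,\qquad \omega L^*=\sum_ki^{-k}J_k\omega J_k^*. \]
If it contains $\omega\mapsto Y\omega$, then it contains $\omega\mapsto[G,Y]\omega$, since
\[ [G,Y]\omega=\mcl L(Y\omega)-Y\mcl L(\omega)-\sum_{z,j}[L_{z,j},Y]\,\omega L_{z,j}^*. \]
Only jump operators overlapping $Y$ contribute to the last sum. The same holds for right multiplication by the adjoints. By the bracket condition, $[\mcl L_x,\mcl L_y]$ is therefore a sum of at most $C$ monomials with bounded coefficients. Their weight is at most some $n=n(m)$, and they involve only jumps within a bounded distance $r_1$ of $x$.

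For every superoperator $\mcl X$,
\begin{equation}\label{eq:duhamel}
[T_t,\mcl X]=\int_0^tT_{t-u}[\mcl L,\mcl X]T_u\,du.
\end{equation}
If $\mcl X$ has bounded support and norm, so does $[\mcl L,\mcl X]$, and thus $[T_t,\mcl X]=O(t)$. Iterating \eqref{eq:duhamel} gives
\[ \epsilon^{-k}\ad_{T_\epsilon}^k(\mcl J)\,T_\epsilon=\ad_{\mcl L}^k(\mcl J)\,T_{(k+1)\epsilon}+O(\epsilon). \]
The left side is a combination of the maps $T_{j\epsilon}\mcl JT_{(k+1-j)\epsilon}$, $0\le j\le k$, with coefficients $O(\epsilon^{-k})$. Multiply these identities along each monomial, and append factors $T_\epsilon$ until the total time is $n\epsilon$. On the right side, all evolutions can be moved to the right at cost $O(\epsilon)$.
\end{proof}

From now on we assume Definitions~\ref{def:rm} and~\ref{def:bracket}, fix $n$ and $r_1$ as in the lemma, and set
\begin{equation}\label{eq:q}
q=4(n+1)^2(D+5).
\end{equation}

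\section{Localization results}\label{sec:loc}

The states that we will compare differ at many places along the cut, so their trace distance need not be small. We use a norm that counts local differences. In this section a site may carry, besides its qudit, a register of at most $n$ bits.

\subsection{A weighted Wasserstein norm}

Let $\mathbb E_y$ be the normalized partial trace over everything at site $y$, viewed as a projection on operators, and let $\mathbb E_Z=\prod_{y\in Z}\mathbb E_y$. Put $\osc_y(O)=\norm{O-\mathbb E_yO}$. Telescoping gives $\norm{O-\mathbb E_ZO}\le\sum_{y\in Z}\osc_y(O)$, and so
\begin{equation}\label{eq:local}
\Tr_ZX=0\quad\Longrightarrow\quad\abs{\Tr XO}\le\norm X_1\sum_{y\in Z}\osc_y(O).
\end{equation}
For a weight $\lambda:\Lambda\to[0,\infty)$ and traceless $X$, define
\[ \norm X_\lambda=\sup\{\abs{\Tr XO}:\ \osc_y(O)\le\lambda(y)\text{ for all }y\}. \]
This is a weighted version of the quantum Wasserstein norm of \cite{DMTL}. Our main weight is
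\[ w(y)=\log(3+\ell(y)). \]
The next lemma adapts the continuity bounds of \cite{PW,DT} so that the volume does not appear.

\begin{lemma}\label{lem:cont}
For any states $\omega,\omega'$, any collection $Y$ of qudits and registers, and any $R\ge2$,
\[ \abs{S(\omega_Y)-S(\omega'_Y)}\le C\log R\,\norm{\omega-\omega'}_w+C\abs{\partial A}R^{-3}. \]
\end{lemma}

\begin{proof}
Let $p_y=(R+\ell(y))^{-D-4}$, and let $\mcl D=\prod_y((1-p_y)\id+p_y\mathbb E_y)$, acting on $Y$. The state $\nu=\mcl D\omega'_Y$ has full rank. If $d_y$ is the dimension of the part of $Y$ at $y$, then $\mathbb E_y$ is the uniform average of $d_y^2$ unitary conjugations, one of which is trivial. Therefore $p_y\mathbb E_y\nu\le\nu\le d_y^2\,\mathbb E_y\nu$. By operator monotonicity,
\[ \log p_y\le\log\nu-\log\mathbb E_y\nu\le\log d_y^2. \]
Since $\log\mathbb E_y\nu$ is fixed by $\mathbb E_y$, we get $\osc_y(\log\nu)\le\log(d_y^2/p_y)\le Cw(y)\log R$. The same bound holds for $\mcl D(\log\nu)$. As $\mcl D$ is unital and self-adjoint, and relative entropy is nonnegative,
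\[ S(\omega_Y)\le S(\mcl D\omega_Y)\le-\Tr[(\mcl D\omega_Y)\log\nu]\le S(\nu)+C\log R\,\norm{\omega-\omega'}_w. \]
The map $\mcl D$ is a mixture of unitary conjugations, so it raises the entropy by at most the entropy of the mixing distribution. Thus
\[ S(\nu)-S(\omega'_Y)\le C\sum_yp_y\log\frac1{p_y}\le C\sum_{a\in\partial A}\sum_y(R+\dist(a,y))^{-D-3}\le C\abs{\partial A}R^{-3}. \]
Exchanging $\omega$ and $\omega'$ completes the proof.
\end{proof}

\subsection{Histories}

A \emph{stage} is either an erasure of some qudits, which has duration zero, or a map $e^{t\mcl M}$, which has duration $t$. Here $\mcl M=\sum_z\mcl M_z$, and each $\mcl M_z$ is a Lindbladian supported in $b_z(r_1)$ with $\norm{\mcl M_z}_\diamond\le C$. The stage is \emph{active} on a set if $b_z(r_1)$ meets that set for some $z$ with $\mcl M_z\ne0$. A \emph{history} is a composition of stages.

We need a Lieb-Robinson bound \cite{Poulin,NVZ} that allows long evolutions far from the point of interest. We prove it by the oscillation method used for particle systems \cite{Liggett}.

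\begin{lemma}\label{lem:lr}
There is a constant $v>0$ with the following property. Let $\mcl Q$ be a history, and suppose that for every $r\ge0$ its stages active on $b_x(r)$ have total duration at most $h+r/(2v)$. Then
\[ \osc_x(\mcl Q^*O)\le2\sum_y\osc_y(O)\min\{1,e^{vh-\dist(x,y)/2}\}. \]
\end{lemma}

\begin{proof}
Let $O_t=e^{t\mcl M^*}O_0$, and fix a site $z$. The terms $\mcl M_u$ with $z\notin b_u(r_1)$ commute with $\mathbb E_z$ and together generate a contraction. Each remaining term satisfies $\norm{\mcl M_u^*O_t}\le C\sum_{y\in b_u(r_1)}\osc_y(O_t)$. Duhamel's formula for $(\id-\mathbb E_z)O_t$ gives
\[ \osc_z(O_t)\le\osc_z(O_0)+C\int_0^t\max_{y\in b_z(2r_1)}\osc_y(O_s)\,ds. \]
The integral is absent if the stage is not active on $\{z\}$. Erasures do not increase any oscillation.

Suppose first that $O$ acts trivially on all sites at distance less than $r$ from $x$. Along the Heisenberg evolution of $O$, follow the quantity
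\[ \max\Big\{2\norm O,\ \max_ze^{(r-\dist(x,z))_+}\osc_z(O_t)\Big\}. \]
It starts at $2\norm O$, and it can grow only during stages active on $b_x(r)$. By Gronwall's inequality, its exponential growth rate during these stages is at most a constant $v$. Hence $\osc_x(\mcl Q^*O)\le2\norm O\min\{1,e^{vh-r/2}\}$.

In general, list the sites $y_1,y_2,\dots$ by increasing distance from $x$, and write
\[ O=\mathbb E_\Lambda O+\sum_i(\id-\mathbb E_{y_i})\mathbb E_{y_1}\cdots\mathbb E_{y_{i-1}}O. \]
The $i$th summand has norm at most $\osc_{y_i}(O)$, and the first case applies to it with $r=\dist(x,y_i)$.
\end{proof}

For the rest of this section and the next, $\tau$ is an integer larger than a sufficiently large constant $\tau_0$, and
\[ R=\tau^q. \]

\begin{definition}
A history is \emph{short} if, for every $r\ge0$, its stages active on $\partial_rA$ have total duration at most $10(\tau+r^{1/q})$.
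\end{definition}

Every segment of a short history is short.

\begin{lemma}\label{lem:short}
Let $\mcl Q$ be short and $x\in\partial_{2^qR}A$. If $\osc_y(O)\le w(y)$ for all $y$, then
\begin{equation}\label{eq:spread}
\osc_z(\mcl Q^*O)\le C\tau^{D+1}\qquad\text{for }z\in b_x(r_1).
\end{equation}
If $\Tr_{b_x(r_1)}X=0$, then
\begin{equation}\label{eq:trace-to-w}
\norm{\mcl QX}_w\le C\tau^{D+1}\big(\norm{\mcl QX}_1+e^{-\tau}\norm X_1\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $b_z(r)\subset\partial_{2^qR+r_1+r}A$, Lemma~\ref{lem:lr} applies at $z$ with $h=C\tau$. Also $w(y)\le C\tau+\log(1+\dist(x,y))$. Summing over $y$ gives \eqref{eq:spread}.

For \eqref{eq:trace-to-w}, let $b=b_x(C_1\tau)$ and write $O=(O-\mathbb E_bO)+\mathbb E_bO$. The first part has norm at most $C\tau^{D+1}$, which gives the first term. The second part has no oscillation in $b$, and oscillation at most $w$ elsewhere. If the constant $C_1$ is large, Lemma~\ref{lem:lr} gives $\osc_z(\mcl Q^*\mathbb E_bO)\le Ce^{-\tau}$ for $z\in b_x(r_1)$, and \eqref{eq:local} gives the second term.
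\end{proof}

Given a partition of $\Lambda$, call a site $z$ \emph{split} if $b_z(r_1)$ meets more than one part.

\begin{lemma}\label{lem:cut}
Let $\omega$ be the output of a history on an input that is a product over sites. For any partition $\{Q\}$ of $\Lambda$ and any weight $\lambda$,
\[ \Big\lVert\omega-\bigotimes_Q\omega_Q\Big\rVert_\lambda\le C\sum_{z\text{ split}}\Gamma_z,\qquad
\Gamma_z=\theta_z\sup_{\mcl Q,O}\max_{y\in b_z(r_1)}\osc_y(\mcl Q^*O). \]
Here $\theta_z$ is the total duration of the stages with $\mcl M_z\ne0$, the map $\mcl Q$ ranges over final segments of the history, and $O$ ranges over operators with oscillations bounded by $\lambda$.
\end{lemma}

\begin{proof}
Delete $\mcl M_z$ from all stages for every split $z$. The new output $\omega'$ is a product over the parts. By Duhamel's formula, $\omega-\omega'$ is a sum over split $z$ of time integrals of operators $\mcl Q\mcl M_z(\chi)$, where $\chi$ is a state and $\mcl Q$ is a final segment of the original history. By \eqref{eq:local}, $\norm{\omega-\omega'}_\lambda\le C\sum_{z\text{ split}}\Gamma_z$.

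It remains to compare $\omega'=\bigotimes_Q\omega'_Q$ with $\bigotimes_Q\omega_Q$. Changing one factor at a time gives
\[ \Tr\Big[\Big(\bigotimes_Q\omega_Q-\omega'\Big)O\Big]=\Tr\Big[(\omega-\omega')\sum_QO_Q\Big], \]
where $O_Q$ is the partial expectation of $O$ in a state of $\Lambda\setminus Q$. The oscillations of $\sum_QO_Q$ are bounded by those of $O$. So this difference has norm at most $\norm{\omega-\omega'}_\lambda$.
\end{proof}

The numbers $\Gamma_z$ do not depend on the partition. For a short history and $\lambda=w$, \eqref{eq:spread} gives
\begin{equation}\label{eq:gamma}
\Gamma_z\le C\tau^{D+2}\qquad\text{for }z\in\partial_{2^qR}A.
\end{equation}

\subsection{Localizing with rapid mixing}

In time $\tau$, the neighbourhood of the cut forgets its recent past, however far the cut extends.

\begin{lemma}\label{lem:forget}
Let $\mcl P,\mcl P'$ be histories of total duration at most $2\tau$. Let $Y=\partial_{2^qR}A$, and let $\mcl Q$ be a short history with $\mcl Q=\mcl QE_{\Lambda\setminus Y}$. Then
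\[ \norm{\mcl QT_\tau(\mcl P\pi-\mcl P'\pi)}_w\le C\abs{\partial_RA}R^{-2}. \]
\end{lemma}

\begin{proof}
Put $\chi=T_\tau\mcl P\pi$ and $\chi'=T_\tau\mcl P'\pi$, and let $\lambda$ be the indicator function of $Y$. Every operator $\mcl Q^*O$ is supported in $Y$, so by \eqref{eq:spread} the left side is at most $C\tau^{D+1}\norm{\chi-\chi'}_\lambda$.

For the histories producing $\chi$ and $\chi'$, Lemma~\ref{lem:lr} applies at every site with $h=3\tau$. Hence $\sum_{z\in\Lambda}\Gamma_z\le C\tau^{D+1}\abs Y$ for the weight $\lambda$. Averaging Lemma~\ref{lem:cut} over cells of scale $R^3$, we find a partition with
\[ \Big\lVert\chi-\bigotimes_Q\chi_Q\Big\rVert_\lambda+\Big\lVert\chi'-\bigotimes_Q\chi'_Q\Big\rVert_\lambda\le C\tau^{D+1}\abs YR^{-3}. \]
By \eqref{eq:local} and \eqref{eq:rm}, the distance between the two products is at most
\[ \sum_Q\abs{Q\cap Y}\,\lVert\chi_Q-\chi'_Q\rVert_1\le C\abs YR^{3D\delta}e^{-\gamma\tau}\le C\abs YR^{-3}. \]
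The claim follows from $\tau^{2D+2}\le R$ and \eqref{eq:doubling}.
\end{proof}

\section{Decay of correlations with the jump record}\label{sec:record}

Rapid mixing says that a jump which occurred a time $\tau$ ago cannot be detected in a box of moderate size. It could still be detectable by a measurement of the whole lattice. We show that this can happen only for a small fraction of locations. The counting is of the kind used for random access codes \cite{Nayak}.

\begin{prop}\label{prop:record}
Let $0<\eta\le\epsilon\le1$, let $T_\tau\mcl QT_{n\epsilon}\mcl P$ be a short history, and let $\omega$ be its output on $\pi$. For each $x\in\partial_RA$, let $\mcl W_x$ be a word at $x$. Then there are scalars $a_x$ such that
\[ \sum_{x\in\partial_RA}\norm{T_\tau\mcl Q\mcl W_x\mcl P\pi-a_x\omega}_1\le C\abs{\partial_RA}\big(\eta+\eta^{-n}R^{-1/4}\big). \]
\end{prop}

\begin{proof}
Split $\partial_RA$ into at most $C\tau^D$ classes, each with mutual distances above $2C_2\tau$, where $C_2$ is a large constant. Fix a class $P$.

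\emph{Step 1: recording jumps.} Attach to each $x\in P$ a register $B_x$ of $n$ bits, all initially $0$. Divide the stage $T_{n\epsilon}$ into $n$ slots of length $\epsilon$. Suppose the $i$th letter of $\mcl W_x$ is an elementary jump $\mcl J=J\,\cdot\,J^*$. During the last $\eta$ units of time in slot $i$, replace the jump operator $J$ by $J\otimes\sigma^1$, where $\sigma^1$ flips the $i$th bit of $B_x$. Doing this for all $x\in P$ and all $i$ gives a short history. Call its output $\hat\omega$. The registers stay classical, and tracing out a register undoes the corresponding modification. Writing $\Lambda$ for the collection of all qudits, we have $\hat\omega_\Lambda=\omega$.

During one recording window, the sum of the components with bit values $0$ and $1$ evolves under $\mcl L$, and their difference evolves under $\mcl L-2\mcl J$. So the outcome $1$ applies the map
\[ \tfrac12\big(e^{\eta\mcl L}-e^{\eta(\mcl L-2\mcl J)}\big)=\eta\,\mcl JT_\eta+O(\eta^2), \]
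by the Dyson series in $\mcl J$ and \eqref{eq:duhamel}. If $\mcl W_x$ has $n'\le n$ nontrivial letters, the component of $\hat\omega_{B_x\Lambda}$ in which all the corresponding bits equal $1$ is therefore
\[ \eta^{n'}\big(T_\tau\mcl Q\mcl W_x\mcl P\pi+O(\eta)\big), \]
with the error measured in trace norm. By \eqref{eq:pinsker}, there is a scalar $a_x$ such that
\begin{equation}\label{eq:word-info}
\norm{T_\tau\mcl Q\mcl W_x\mcl P\pi-a_x\omega}_1\le C\eta+\eta^{-n}\sqrt{2I(B_x:\Lambda)}.
\end{equation}
Here and below, entropies refer to $\hat\omega$. Subadditivity of conditional entropy gives
\begin{align}
\sum_{x\in P}I(B_x:\Lambda)&\le\sum_{x\in P}S(B_x)-S(B_P\mid\Lambda)\notag\\
&\le\sum_{x\in P}I(B_x:B_{P\setminus\{x\}})+I(B_P:\Lambda).\label{eq:superadd}
\end{align}

\emph{Step 2: the registers are nearly independent.} Apply Lemma~\ref{lem:cut} to $\hat\omega$, with $\lambda$ the indicator function of $P$, and with the partition into $b_x(C_2\tau)$ and its complement. There are at most $C\tau^D$ split sites. They lie in $\partial_{2R}A$, at distance at least $C_2\tau-r_1-1$ from $P$. For $C_2$ large, Lemma~\ref{lem:lr} gives $\Gamma_z\le Ce^{-2\tau}$ for each of them. An operator of norm one on the registers has oscillations at most $2\lambda$, so
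\[ \big\lVert\hat\omega_{B_P}-\hat\omega_{B_x}\otimes\hat\omega_{B_{P\setminus\{x\}}}\big\rVert_1\le Ce^{-\tau}. \]
Since $B_x$ has bounded dimension, \eqref{eq:af} gives $I(B_x:B_{P\setminus\{x\}})\le Ce^{-\tau/2}$.

\emph{Step 3: the qudits know little about the record.} Take cells of scale $R$, and merge those that do not meet $\partial_RA$ into a single part. All split sites then lie in $\partial_{4R}A$. By averaging and \eqref{eq:doubling}, we can choose the cells so that there are at most $C\abs{\partial_RA}/R$ split sites. Lemma~\ref{lem:cut} and \eqref{eq:gamma} give
\[ \Big\lVert\hat\omega-\bigotimes_Q\hat\omega_Q\Big\rVert_w\le C\tau^{D+2}\abs{\partial_RA}/R, \]
where $\hat\omega_Q$ includes the registers in $Q$. Mutual information is additive on the product, and the merged part contains no register. By Lemma~\ref{lem:cont} and $\log R\le q\tau$,
\[ I(B_P:\Lambda)\le\sum_{Q\cap\partial_RA\ne\emptyset}I(B_{P\cap Q}:Q)+C\tau^{D+3}\abs{\partial_RA}/R. \]
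Conditioned on any value of $B_{P\cap Q}$, the qudits are in a state of the form $T_\tau\chi$. By \eqref{eq:rm}, its marginal on the cell $Q$ is within $CR^{D\delta}e^{-\gamma\tau}$ of $\rho_Q$. So by \eqref{eq:af}, each of the at most $\abs{\partial_RA}$ terms of the sum is at most $Ce^{-\gamma\tau/2}$.

Insert Steps 2 and 3 into \eqref{eq:superadd} and add over the classes. This gives
\[ \sum_{x\in\partial_RA}I(B_x:\Lambda)\le C\tau^{2D+3}\abs{\partial_RA}/R\le C\abs{\partial_RA}R^{-1/2}. \]
The claim follows from \eqref{eq:word-info} and the Cauchy--Schwarz inequality.
\end{proof}

We can now change the clocks near the cut. Define
\begin{equation}\label{eq:f}
f(x)=\min\{1,(3-4\ell(x)/R)_+\},\qquad F_t=e^{t\mcl L_f},\qquad \bar F_t=e^{t\mcl L_{1-f}}.
\end{equation}
The function $f$ equals $1$ on $\partial_{R/2}A$, vanishes outside $\partial_{3R/4}A$, and is $4/R$-Lipschitz.

\begin{prop}\label{prop:clock}
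If $0\le t\le\tau$ and $T_\tau\mcl QT_t\mcl P$ is a short history, then
\[ \norm{T_\tau\mcl Q\,[T_t,\mcl L_f]\,\mcl P\pi}_w\le C\tau^{-3}\abs{\partial_RA}/R. \]
\end{prop}

\begin{proof}
By antisymmetry of the commutator,
\[ [\mcl L,\mcl L_f]=\frac1R\sum_{x\in\partial_RA}\mcl K_x,\qquad \mcl K_x=\frac R2\sum_{y\in b_x(2r_0)}\big(f(y)-f(x)\big)[\mcl L_x,\mcl L_y]. \]
The coefficients in $\mcl K_x$ are bounded, and $\Tr_{b_x(r_1)}\circ\,\mcl K_x=0$. By \eqref{eq:duhamel}, the operator to be estimated is
\[ \frac1R\int_0^t\sum_{x\in\partial_RA}X_x(u)\,du,\qquad X_x(u)=T_\tau\mcl QT_{t-u}\mcl K_xT_u\mcl P\pi. \]
Choose $\epsilon=\tau^{-D-5}$ and $\eta=\epsilon^{n+1}$. By \eqref{eq:q}, $R^{-1/4}=\epsilon^{(n+1)^2}$, and hence
\[ \epsilon^{-n}\big(\eta+\eta^{-n}R^{-1/4}\big)=2\epsilon. \]
For $u\ge n\epsilon$, write $T_u=T_{n\epsilon}T_{u-n\epsilon}$ and expand $\mcl K_xT_{n\epsilon}$ in words by Lemma~\ref{lem:words}. A bounded number of applications of Proposition~\ref{prop:record} gives scalars $a_x$ with
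\[ \sum_x\norm{X_x(u)-a_x\omega}_1\le C\epsilon\abs{\partial_RA},\qquad \omega=T_\tau\mcl QT_t\mcl P\pi. \]
Since $X_x(u)$ is traceless, $\abs{a_x}\le\norm{X_x(u)-a_x\omega}_1$. Thus $\sum_x\norm{X_x(u)}_1\le C\epsilon\abs{\partial_RA}$. For $u<n\epsilon$ we use the trivial bound $\norm{X_x(u)}_1\le C$. Integrating and applying \eqref{eq:trace-to-w}, we obtain the bound $C\tau^{D+2}(\epsilon+e^{-\tau})\abs{\partial_RA}/R$, as claimed.
\end{proof}

\begin{cor}\label{cor:moves}
Each of the replacements
\[ T_\tau\longrightarrow\bar F_\tau F_\tau,\qquad\qquad F_uT_\tau\longrightarrow T_\tau F_u\quad(0\le u\le2\tau) \]
changes the state $T_\tau\mcl Q(\,\cdot\,)\mcl P\pi$ by at most $C\tau^{-2}\abs{\partial_RA}/R$ in $\norm\cdot_w$, provided that for every $r$ the stages of $\mcl Q$ and $\mcl P$ active on $\partial_rA$ have total duration at most $6\tau+10r^{1/q}$.
\end{cor}

\begin{proof}
Differentiating $\bar F_sT_{\tau-s}F_s$ and $F_{u-s}T_\tau F_s$ in $s$ gives
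\[ \bar F_\tau F_\tau-T_\tau=\int_0^\tau\bar F_s[T_{\tau-s},\mcl L_f]F_s\,ds,\qquad
T_\tau F_u-F_uT_\tau=\int_0^uF_{u-s}[T_\tau,\mcl L_f]F_s\,ds. \]
All the histories involved are short, so Proposition~\ref{prop:clock} applies to both integrands.
\end{proof}

\section{Area law for mutual information}\label{sec:area}

\begin{thm}[Strict area law]\label{thm:main}
Let $\mcl L$ be a finite-range Lindbladian that is rapidly mixing and satisfies the bracket condition, and let $\rho$ be its fixed point. Let $A,B\subset\Lambda$ be disjoint and contained in a box of $N\ge3$ sites. Then
\begin{equation}\label{eq:main}
I(A:B)_\rho\le C\max_{1\le r\le C(\log N)^q}\frac{\abs{\partial_rA}}{r},
\end{equation}
where $q$ is given by \eqref{eq:q} and $C$ is independent of $\Lambda$, $A$, $B$ and $N$.
\end{thm}

\begin{proof}
We construct a sequence of states, each of which runs the terms at the cut for half as long as the one before. Let $\tau_k=2^k$, $R_k=\tau_k^q$ and $E^k=E_{\Lambda\setminus\partial_{R_k}A}$. Fix a constant $k_0$ with $\tau_{k_0}>\tau_0$. Let $K\ge k_0$ be the least integer with $c_0N^\delta e^{-\gamma\tau_K}\le1/N$, so that $R_K\le C(\log N)^q$. Let $\bar F^k$ be the map $\bar F_{\tau_k}$ of \eqref{eq:f} for $R=R_k$. Define
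\[ \mcl N_K=E^K,\qquad \mcl N_k=\bar F^k\mcl N_{k+1}\bar F^kE^k\quad(k_0\le k<K),\qquad \omega_k=T_{\tau_k}\mcl N_kT_{\tau_k}\pi. \]
The stage $\bar F^j$ is active on $\partial_rA$ only if $r>R_j/4$, and then $\tau_j\le2r^{1/q}$. Consequently:
\begin{enumerate}
\item[(a)] $\mcl N_k=\mcl N_kE^k$, and $\mcl N_k$ acts trivially on $\partial_{R_k/4}A$;
\item[(b)] the stages of $\mcl N_k$ active on $\partial_rA$ have total duration at most $8r^{1/q}$.
\end{enumerate}

\emph{The two ends.} The history of $\omega_K$ ends with $T_{\tau_K}$. By \eqref{eq:rm}, its marginal on $AB$ is within $1/N$ of $\rho_{AB}$. So \eqref{eq:af} gives
\begin{equation}\label{eq:top}
I(A:B)_\rho\le I(A:B)_{\omega_K}+C.
\end{equation}
For $\omega_{k_0}$, apply Lemma~\ref{lem:cut} to the partition $\{A,A^c\}$. The split sites lie in $\partial_{r_1}A$. Since $\tau_{k_0}$ is a constant, (b) and \eqref{eq:gamma} give $\Gamma_z\le C$ for each of them. Hence $\omega_{k_0}$ is within $C\abs{\partial A}$, in $\norm\cdot_w$, of a state that is a product across the cut. Lemma~\ref{lem:cont} with $R=2$ gives
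\begin{equation}\label{eq:bottom}
I(A:B)_{\omega_{k_0}}\le C\abs{\partial A}.
\end{equation}

\emph{One step.} Fix $k_0\le k<K$, and write $\tau=\tau_k$, $R=R_k$, $E=E^k$ and $\mcl N=\mcl N_{k+1}$. The maps $F_t$ are supported in $\partial_RA$, so they commute with $E$ and, by (a), with $\mcl N$. Let $\approx$ denote equality up to $C\tau^{-2}\abs{\partial_RA}/R$ in $\norm\cdot_w$. Then
\begin{align*}
\omega_{k+1}&=T_\tau\,T_\tau\,\mcl N\,T_\tau\,T_\tau\pi\\
&\approx T_\tau\,T_\tau\,\mcl N\,T_\tau\,E\,T_\tau\pi&&\text{(Lemma~\ref{lem:forget})}\\
&\approx T_\tau\,\bar F_\tau\,\mcl N\,F_\tau T_\tau\,E\,T_\tau\pi&&(T_\tau\to\bar F_\tau F_\tau)\\
&\approx T_\tau\,\bar F_\tau\,\mcl N\,T_\tau F_\tau\,E\,T_\tau\pi&&(F_\tau T_\tau\to T_\tau F_\tau)\\
&\approx T_\tau\,\bar F_\tau\,\mcl N\,\bar F_\tau\,E\,F_{2\tau}T_\tau\pi&&(T_\tau\to\bar F_\tau F_\tau)\\
&\approx T_\tau\,\mcl N_k\,T_\tau F_{2\tau}\pi&&(F_{2\tau}T_\tau\to T_\tau F_{2\tau})\\
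&\approx T_\tau\,\mcl N_k\,T_\tau\pi=\omega_k&&\text{(Lemma~\ref{lem:forget})}.
\end{align*}
The two uses of Lemma~\ref{lem:forget} have $\mcl Q=T_{2\tau}\mcl N$ and $\mcl Q=T_\tau\mcl N_k$, and are justified by (a) and (b). The four middle steps use Corollary~\ref{cor:moves}. Its hypothesis holds by (b), because the leftmost $T_\tau$ is never modified and in every line the stages outside $\mcl N$ last at most $6\tau$ in total. By Lemma~\ref{lem:cont} and $\log R\le q\tau$,
\begin{equation}\label{eq:step}
\abs{I(A:B)_{\omega_{k+1}}-I(A:B)_{\omega_k}}\le C\,2^{-k}\,\frac{\abs{\partial_{R_k}A}}{R_k}.
\end{equation}

Adding \eqref{eq:top}, \eqref{eq:bottom} and \eqref{eq:step}, we obtain
\[ I(A:B)_\rho\le C\abs{\partial A}+C\sum_{k=k_0}^{K-1}2^{-k}\,\frac{\abs{\partial_{R_k}A}}{R_k}. \]
Since $\abs{\partial A}\le\abs{\partial_1A}$, this implies \eqref{eq:main}.
\end{proof}

The maximum in \eqref{eq:main} is comparable to $\abs{\partial A}$ whenever the neighbourhoods of the cut grow linearly with their width, up to a polylogarithmic scale.

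\begin{cor}\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main}, we have $I(A:B)_\rho\le C\abs{\partial A}$ in each of the following cases:
\begin{enumerate}
\item $A$ is a box with all sides at least $(\log N)^q$;
\item $A$ is a slab, that is, membership in $A$ depends on only one coordinate.
\end{enumerate}
The second case includes every subset of a chain. Moreover, every cube $A$ satisfies
\[ I(A:A^c)_\rho\le C\abs{\partial A}+C(\log\abs\Lambda)^{qD}. \]
\end{cor}

\begin{proof}
If $A$ is a box with sides $l_j$, then $\partial A$ is a union of at most $2D$ of its faces. The $r$-neighbourhood of a face normal to direction $i$ has at most $(2r+1)\prod_{j\ne i}(l_j+2r)$ sites. For $1\le r\le C\min_jl_j$, this is at most $Cr$ times the size of the face. For a slab, $\abs{\partial_rA}\le(2r+1)\abs{\partial A}$ for every $r$. In both cases \eqref{eq:main} gives the claim.

For the last statement take $N=\abs\Lambda$. Either the first case applies, or $\abs A\le(\log\abs\Lambda)^{qD}$ and we use $I(A:A^c)\le2\abs A\log d$.
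\end{proof}

\end{document}
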